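\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof of stability with three-body repulsion]{A short proof of the stability of attractive 3D Bose gases with three-body repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triay and Visconti recently showed that a three-body repulsion makes an attractive three-dimensional Bose gas stable of the second kind, up to and including the Gross--Pitaevskii scaling. We give a short, self-contained proof that treats all their scaling regimes together. Its only analytic input is the Poincar\'e--Sobolev inequality on a cube. The attractive part of the pair potential may be any compactly supported function in $L^2$, and the exponent $2$ is optimal. We also recover their classical stability theorem by counting particles in cubes.
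\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of $N$ particles has a reasonable thermodynamic behaviour only if its energy is bounded from below by $-CN$. One speaks of \emph{classical stability} when the potential energy alone obeys such a bound, and of \emph{stability of the second kind} when the quantum Hamiltonian does; see Fisher and Ruelle \cite{FR}. For fermionic matter, Dyson and Lenard \cite{DL} obtained the latter by using the uncertainty and exclusion principles in small boxes. Lundholm and Solovej \cite{LSo} developed this into a general method, which Lundholm, Portmann and Solovej \cite{LPS} applied to bosons, with a pair repulsion taking over the role of the Pauli principle.

This note concerns bosons in $\R^3$ that attract each other in pairs and repel each other in triples. Triay and Visconti \cite{TV2} proved that such a gas is stable of the second kind, however strong the attraction and however weak the repulsion; see \cite{NR} for an earlier result in two dimensions. To our knowledge, theirs is the only available proof. It uses three estimates on the number of close pairs, all of which rely on the multi-scale localisation method of \cite{TV1}. The pair potential is then written as a superposition of square wells, and the estimates are applied to each well in three scaling regimes, each divided into two or three cases.

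Our proof uses two inequalities. The first bounds the number of close \emph{triples}, at any length above the range of the repulsion, by the kinetic and three-body energies. The second is a one-body bound for a particle moving in the field of all the others. The simplification comes from the observation that, when this field is measured in $L^3$, the error in the one-body bound is quadratic in the number of neighbours of the particle, just like its three-body energy. One choice of length therefore absorbs the error for all occupation numbers and in all scaling regimes. No layer cake decomposition is needed, and no estimate from \cite{TV1,TV2} is assumed.

The tools themselves have a history. The idea that kinetic energy and three-body repulsion together give an exclusion principle that controls pair interactions is due to \cite{TV1,TV2}. Splitting a function on a cube into its mean and a remainder, and applying the Poincar\'e--Sobolev inequality to the latter, is standard and is also done in \cite[Section 5]{TV2}, as is the use of convexity in the occupation numbers. Our passage from three particles to many adapts the dyadic bootstrap of Lundholm and Seiringer \cite{LSe} and of Larson, Lundholm and Nam \cite[Lemma 4.1]{LLN} to an energy that is not scale-covariant. The resulting bound is a rough relative of the three-body Dyson lemmas of Nam, Ricaud and Triay \cite{NRT1,NRT2}: it loses their sharp constant, but it has no cut-off on four-body collisions. Neumann boxes are used as in \cite{LY}, and averaging over translations of a grid is a simple form of the sliding method of \cite{CLY}. Finally, our proof of classical stability is the cube counting familiar from the theory of superstable interactions \cite{Ru,Te}.

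\medskip
\noindent\textbf{Organisation of the paper.} The results are stated in Section~\ref{sec:results}. Section~\ref{sec:quantum} derives stability of the second kind from the bound on triples, and Section~\ref{sec:classical} treats classical stability. The bound on triples is proved in Section~\ref{sec:exclusion}. Appendix~\ref{app:range}, on which nothing else depends, discusses the sharpness of the hypotheses.

\section{Mathematical model and main results}
\label{sec:results}

Given measurable functions $V$ on $\R^3$ and $W$ on $\R^6$, and exponents $\alpha,\beta\geq0$, set
\[
V_N=N^{3\alpha-1}V(N^\alpha\,\cdot\,),\qquad W_N=N^{6\beta-2}W(N^\beta\,\cdot\,).
\]
The Hamiltonian of \cite{TV2} is
\[
H_N=\cK+\sum_{i<j}V_N(x_i-x_j)+\cW_N,\qquad
\cK=\sum_{i}-\Delta_i,\qquad
\cW_N=\sum_{i<j<k}W_N(x_i-x_j,x_i-x_k),
\]
where the indices run over $\{1,\dots,N\}$. With $V_-=\max(0,-V)$, we write
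\[
\cE_N=\cK+\cW_N\qquad\text{and}\qquad \cV_N=\sum_{i\neq j}(V_N)_-(x_i-x_j),
\]
so that $H_N\geq\cE_N-\cV_N$. Operator inequalities are meant as quadratic forms on $H^1(\R^{3N})$, where a nonnegative potential may have infinite expectation. Permutation symmetry is never used, so all bounds hold in particular for bosons.

\begin{assumption}
\label{ass:quantum}
The function $V_-$ belongs to $L^2(\R^3)$ and vanishes for $|x|>R_0$. The function $W$ is nonnegative, and $W\geq c_W>0$ on the ball $B(0,R)\subset\R^6$. Without loss of generality, $0<R\leq1\leq R_0$.
\end{assumption}

\begin{theorem}[Stability of the second kind]
\label{th:quantum}
Suppose that Assumption~\ref{ass:quantum} holds and that $0\leq\alpha\leq\beta\leq1/2$. For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, $V$ and $W$, such that
\begin{equation}
\label{eq:main}
\cV_N\leq\eps\,\cE_N+C_\eps N\qquad\text{for all $N\geq1$.}
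\end{equation}
In particular, $H_N\geq-CN$ with $C$ depending only on $V$ and $W$.
\end{theorem}

We make two comments, both justified in Appendix~\ref{app:range}.
\begin{enumerate}
\item Theorem~\ref{th:quantum} contains \cite[Theorem 2]{TV2}, where $V_-$ must have a radial, decreasing, compactly supported majorant in $L^p$ for some $p>2$. It becomes false if $L^2$ is replaced by $L^p$ for any $p<2$.
\item It is remarked in \cite{TV2} that stability fails for $\alpha>3\beta/2$, and the optimality of the condition $\alpha\leq\beta$ is left open. If $V_-\in L^3$, our estimates give stability throughout $\beta<\alpha<3\beta/2$ as well, with a constant that also depends on $\alpha$ and $\beta$.
\end{enumerate}

For $\beta\leq1/3$ and a bounded attraction, the kinetic energy can be dropped. This is \cite[Theorem 4]{TV2}, for which we also give a short proof.

\begin{assumption}
\label{ass:classical}
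There are $A,\eta>0$ such that $V_-(x)\leq A(1+|x|)^{-3-\eta}$ for all $x\in\R^3$, and $W$ is as in Assumption~\ref{ass:quantum}.
\end{assumption}

\begin{theorem}[Classical stability]
\label{th:classical}
Suppose that Assumption~\ref{ass:classical} holds and that $0\leq\alpha\leq\beta\leq1/3$. There is a constant $C$, depending only on $V$ and $W$, such that for every $N\geq1$
\[
\sum_{i<j}V_N(x_i-x_j)+\cW_N\geq-CN\qquad\text{pointwise on $\R^{3N}$.}
\]
\end{theorem}

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend at most on $V$, $W$ and any parameter shown as a subscript.

\section{Proof of Theorem \ref{th:quantum}}
\label{sec:quantum}

After setting out the two inequalities in Section~\ref{sec:bounds}, we use them once to replace $V_-$ by a square well (Section~\ref{sec:reduction}) and once more to bound the square well (Section~\ref{sec:well}).

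\subsection{Local exclusion and local uncertainty bounds}
\label{sec:bounds}

For a cube $Q\subset\R^3$ and $f\in H^1(Q)$, let $f_Q$ be the mean of $f$ over $Q$. The Poincar\'e--Sobolev inequality \cite[Theorem 8.12]{LL} states that
\begin{equation}
\label{eq:PS}
\|f-f_Q\|_{L^6(Q)}\leq C\|\nabla f\|_{L^2(Q)}.
\end{equation}
By scaling, the constant does not depend on $Q$. For $r>0$, define
\[
m_i(r)=\#\{j\neq i:|x_i-x_j|\leq r\}\qquad\text{and}\qquad
\cT(r)=\sum_i m_i(r)\big(m_i(r)-1\big).
\]
Thus $\cT(r)$ is the number of ordered triples $(i,j,k)$ of distinct indices such that $x_j$ and $x_k$ are within distance $r$ of $x_i$. The following bound is proved in Section~\ref{sec:exclusion}.

\begin{proposition}[Local exclusion]
\label{prop:exclusion}
There is a universal constant $C$ such that, for all $N\geq1$ and $0<\ell\leq r$,
\begin{equation}
\label{eq:exclusion}
r^{-6}\,\cT(r)\leq C\big(\ell^{-4}\cK+\ell^{-6}\,\cT(\ell)\big).
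\end{equation}
\end{proposition}

We use it with $\ell=RN^{-\beta}/3$. A triple counted by $\cT(\ell)$ has diameter at most $2\ell$. Since $2\sqrt2\,\ell<RN^{-\beta}$, the corresponding term of $\cW_N$ is at least $c_WN^{6\beta-2}$, whatever the order of the indices. Hence $c_WN^{6\beta-2}\cT(\ell)\leq6\cW_N$. Also $N^{-2}\ell^{-4}\leq C$, because $\beta\leq1/2$. Dividing \eqref{eq:exclusion} by $N^2$, we obtain
\begin{equation}
\label{eq:triples}
N^{-2}r^{-6}\,\cT(r)\leq C\cE_N\qquad\text{for all $r\geq N^{-\beta}$.}
\end{equation}

\begin{proposition}[Local uncertainty]
\label{prop:uncertainty}
Let $0\leq w\in L^2(\R^3)$ vanish for $|x|>r$, and write $m_i=m_i(3r)$. Then, for every $\eps>0$,
\begin{equation}
\label{eq:uncertainty}
\sum_{i\neq j}w(x_i-x_j)\leq\eps\cK+\sum_i\Big(2r^{-3}\|w\|_1m_i+C_\eps\min\big\{\|w\|_2^4\,m_i^4,\ \|w\|_3^2\,m_i^2\big\}\Big),
\end{equation}
where $C_\eps$ depends only on $\eps$, and $\|w\|_3$ may be infinite.
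\end{proposition}

\begin{proof}
Let $Q$ be a cube of side $r$, let $0\leq U\in L^2(Q)$ and $f\in H^1(Q)$, and put $g=f-f_Q$. With all norms taken on $Q$, H\"older's inequality gives
\[
\int_QU|g|^2\leq\min\big\{\|U\|_2\|g\|_2^{1/2}\|g\|_6^{3/2},\ \|U\|_3\|g\|_2\|g\|_6\big\}.
\]
We have $|f|^2\leq2|f_Q|^2+2|g|^2$, $|f_Q|^2\leq r^{-3}\|f\|_2^2$ and $\|g\|_2\leq\|f\|_2$. By \eqref{eq:PS} and Young's inequality, it follows that
\begin{equation}
\label{eq:onebody}
\int_QU|f|^2\leq\eps\int_Q|\nabla f|^2+\Big(2r^{-3}\|U\|_1+C_\eps\min\big\{\|U\|_2^4,\|U\|_3^2\big\}\Big)\int_Q|f|^2.
\end{equation}
Now fix $i$, freeze the variables $x_j$ with $j\neq i$, and take $U=\sum_{j\neq i}w(\,\cdot-x_j)$. Only the $x_j$ within distance $r$ of $Q$ contribute to $U$ on $Q$, and these are within distance $(1+\sqrt3)r<3r$ of every point of $Q$. Therefore
\[
\|U\|_{L^p(Q)}\leq m_i\|w\|_{L^p(\R^3)}\qquad\text{whenever $x_i\in Q$, for $p=1,2,3$.}
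\]
Apply \eqref{eq:onebody} in the variable $x_i$ and sum over a tiling of $\R^3$ by cubes $Q$. Integrating over the frozen variables and summing over $i$ gives \eqref{eq:uncertainty}.
\end{proof}

To connect \eqref{eq:uncertainty} with \eqref{eq:triples}, note that every integer $0\leq m\leq N$ satisfies
\begin{equation}
\label{eq:integers}
m^2\leq1+2m(m-1)\qquad\text{and}\qquad m^4\leq1+2N^2m(m-1).
\end{equation}

\subsection{Proof of Theorem \ref{th:quantum}: reduction to a square well}
\label{sec:reduction}

Let $a=R_0N^{-\alpha}$, so that $a\geq N^{-\beta}$, and define
\[
\cP_N=N^{3\alpha-1}\sum_{i\neq j}\1(|x_i-x_j|\leq3a)=N^{3\alpha-1}\sum_im_i(3a).
\]
For $M>0$ we have $V_-\leq M\1(|\cdot|\leq R_0)+u$, where $u=\max(V_--M,0)$. The first term contributes at most $M\cP_N$ to $\cV_N$. For the second, apply \eqref{eq:uncertainty} with $r=a$ and $w=N^{3\alpha-1}u(N^\alpha\,\cdot\,)$, for which $\|w\|_1\leq N^{-1}\|V_-\|_1$ and $\|w\|_2^4=N^{6\alpha-4}\|u\|_2^4$. Using \eqref{eq:integers}, we get
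\[
\cV_N\leq\eps\cK+\big(M+2\|V_-\|_1\big)\cP_N+C_\eps\|u\|_2^4\Big(N^{6\alpha-3}+2N^{6\alpha-2}\,\cT(3a)\Big).
\]
By $\alpha\leq1/2$ and \eqref{eq:triples}, the last bracket is at most $1+C\cE_N$. Since $\|u\|_2\to0$ as $M\to\infty$, we can fix $M$, depending only on $\eps$, $V$ and $W$, such that
\begin{equation}
\label{eq:reduction}
\cV_N\leq2\eps\,\cE_N+C_\eps(1+\cP_N).
\end{equation}

\subsection{Proof of Theorem \ref{th:quantum}: the square well}
\label{sec:well}

It remains to show that, for every $\delta>0$,
\begin{equation}
\label{eq:well}
\cP_N\leq2\delta\,\cE_N+C_\delta N.
\end{equation}
Indeed, inserting \eqref{eq:well} with $\delta=\eps/C_\eps$ into \eqref{eq:reduction} gives \eqref{eq:main} with $4\eps$ in place of $\eps$.

Let $\rho\geq1$ be a constant to be fixed, and define $r$ and $b$ by
\[
r^{-3}=\rho N^{2\alpha},\qquad b=N^{-1}r^{-3}=\rho N^{2\alpha-1}\leq\rho.
\]
If $r<3a$, then $N^\alpha\leq C\rho$, and trivially $\cP_N\leq N^{3\alpha+1}\leq C\rho^3N$. Otherwise, we may apply \eqref{eq:uncertainty} with this $r$ to $w=N^{3\alpha-1}\1(|\cdot|\leq3a)$. Here
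\[
r^{-3}\|w\|_1=Cb\qquad\text{and}\qquad\|w\|_3^2=CN^{4\alpha-2}=C\rho^{-2}b^2.
\]
Writing $m_i=m_i(3r)$ and using $bm_i\leq\rho^2+\rho^{-2}b^2m_i^2$, we find
\[
\cP_N\leq\delta\cK+C_\delta\sum_i\big(bm_i+\rho^{-2}b^2m_i^2\big)
\leq\delta\cK+C_\delta\rho^2N+2C_\delta\rho^{-2}b^2\sum_im_i^2.
\]
By \eqref{eq:integers} and \eqref{eq:triples},
\[
b^2\sum_im_i^2\leq b^2N+2N^{-2}r^{-6}\,\cT(3r)\leq\rho^2N+C\cE_N.
\]
In either case, then, $\cP_N\leq(\delta+C_\delta\rho^{-2})\cE_N+C_\delta\rho^3N$, with $C_\delta$ independent of $\rho$. Taking $\rho$ so large that $C_\delta\rho^{-2}\leq\delta$ proves \eqref{eq:well}, and with it Theorem~\ref{th:quantum}.\qed

\section{Proof of Theorem \ref{th:classical}}
\label{sec:classical}

Put $\ell=RN^{-\beta}/3$, $h=N^\alpha\ell\leq1/3$ and $\lambda=N^{3\beta-1}\leq1$. For $z\in\Z^3$, let $n_z$ be the number of particles in the cube $Q_z=\ell(z+[0,1)^3)$.

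If $x\in Q_z$ and $y\in Q_{z'}$, then $1+N^\alpha|x-y|\geq1-\sqrt3h+h|z-z'|\geq(1+h|z-z'|)/3$. Hence $(V_N)_-(x-y)\leq s_{z-z'}$, where
\[
s_z=CN^{3\alpha-1}(1+h|z|)^{-3-\eta},\qquad\sum_zs_z\leq CN^{3\alpha-1}h^{-3}\leq C\lambda.
\]
Since $2n_zn_{z'}\leq n_z^2+n_{z'}^2$, this gives
\[
\cV_N\leq\sum_{z,z'}s_{z-z'}n_zn_{z'}\leq C\lambda\sum_zn_z^2.
\]
On the other hand, any three particles in a common cube contribute at least $c_W\lambda^2$ to $\cW_N$, because $\sqrt6\,\ell<RN^{-\beta}$. As $\binom n3\geq(n^3-4n)/27$ for all integers $n\geq0$, we obtain, with $c=c_W/27$,
\[
\cW_N-\cV_N\geq\sum_zn_z\Big(c(\lambda n_z)^2-C\lambda n_z-4c\lambda^2\Big)\geq-\Big(\frac{C^2}{4c}+4c\Big)N.
\]
Theorem~\ref{th:classical} follows.\qed

\section{Local exclusion principle: proof of Proposition \ref{prop:exclusion}}
\label{sec:exclusion}

By scaling we may take $\ell=2$, so that $\cT(2)$ counts every ordered triple of particles lying in a common unit cube. For $L\in\{1,2,4,\dots\}$ and a cube $Q$ of side $L$, define the Neumann energy
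\[
E_L(n)=\inf\Big\{\int_{Q^n}\big(|\nabla\psi|^2+\cT(2)|\psi|^2\big):\ \psi\in H^1(Q^n),\ \|\psi\|_2=1\Big\},\qquad E_L(0)=0,
\]
where $\cT(2)$ now refers to $n$ particles. Let $\Omega$ be a cube or $\R^3$, tiled by cubes $Q$ of side $L$, and let $n_Q$ be the number of particles in $Q$. Then every $\psi\in H^1(\Omega^n)$ satisfies
\begin{equation}
\label{eq:bracketing}
\int_{\Omega^n}\big(|\nabla\psi|^2+\cT(2)|\psi|^2\big)\geq\int_{\Omega^n}\sum_QE_L(n_Q)\,|\psi|^2.
\end{equation}
To see this, split $\Omega^n$ into products of tiles. On each product, discard the triples that meet more than one tile, and apply the definition of $E_L$ to the particles in each tile, the other variables being frozen.

We show that $E_L(n)\geq cL^{-6}n^3$ for $n\geq3$, first without the factor $n^3$.

\medskip
\noindent\textbf{Step 1: Three particles.} Let $Q$ have side $L$, let $q\subset Q$ be a unit cube, and let $f\in H^1(Q)$ and $g=f-f_Q$. By the triangle and H\"older inequalities,
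\[
|f_Q|\leq\|f\|_{L^2(q)}+\|g\|_{L^6(Q)}\qquad\text{and}\qquad\|f\|_{L^2(Q)}\leq L^{3/2}|f_Q|+L\|g\|_{L^6(Q)}.
\]
Since $L\geq1$, these bounds and \eqref{eq:PS} give
\begin{equation}
\label{eq:smallcube}
L^{-3}\int_Q|f|^2\leq C\int_q|f|^2+C\int_Q|\nabla f|^2.
\end{equation}
Let $n\geq3$ and $\psi\in H^1(Q^n)$. Tile $Q$ by unit cubes and let $q(x_1)$ be the one that contains $x_1$. Applying \eqref{eq:smallcube} with $q=q(x_1)$, once in the variable $x_2$ and once in $x_3$, we get
\begin{align*}
L^{-3}\int_{Q^n}|\psi|^2&\leq C\int_{Q^n}\1\big(x_2\in q(x_1)\big)|\psi|^2+C\int_{Q^n}|\nabla_2\psi|^2,\\
L^{-3}\int_{Q^n}\1\big(x_2\in q(x_1)\big)|\psi|^2&\leq C\int_{Q^n}\1\big(x_2,x_3\in q(x_1)\big)|\psi|^2+C\int_{Q^n}|\nabla_3\psi|^2.
\end{align*}
The last indicator function is at most $\cT(2)$. Multiplying the first line by $L^{-3}\leq1$ and inserting the second, we find a universal $c_0>0$ such that
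\begin{equation}
\label{eq:three}
E_L(n)\geq c_0L^{-6}\qquad\text{for all $n\geq3$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: Many particles.} Define
\[
F(t)=\begin{cases}27\max(t-2,0)&\text{if $0\leq t\leq3$,}\\ t^3&\text{if $t\geq3$.}\end{cases}
\]
This function is convex, because $27(t-2)$ is the tangent to $t^3$ at $t=3$. With $c_1=\min\{2/9,\,24^{-3}c_0\}$, we prove by induction on $L$ that
\begin{equation}
\label{eq:cubic}
E_L(n)\geq c_1L^{-6}F(n)\qquad\text{for all $n\geq0$.}
\end{equation}
For $n\leq24$ this holds for every $L$, by \eqref{eq:three} and $F(0)=F(1)=F(2)=0$. So let $n>24$. If $L=1$, then $\cT(2)=n(n-1)(n-2)\geq2n^3/9$ on $Q^n$, which gives \eqref{eq:cubic}. If \eqref{eq:cubic} holds for $L$, we cut a cube of side $2L$ into eight cubes of side $L$. By \eqref{eq:bracketing} and convexity,
\[
E_{2L}(n)\geq c_1L^{-6}\min_{n_1+\dots+n_8=n}\ \sum_{s=1}^8F(n_s)\geq8c_1L^{-6}F(n/8)=c_1(2L)^{-6}n^3.
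\]
This closes the induction.

\medskip
\noindent\textbf{Step 3: Averaging over the grid.} Let $L$ be the power of $2$ with $4r\leq L<8r$. For $y\in[0,L)^3$, tile $\R^3$ by the cubes $y+Lz+[0,L)^3$, $z\in\Z^3$. Since $F(n)\geq n(n-1)(n-2)$ for integers $n\geq0$, the bounds \eqref{eq:bracketing} and \eqref{eq:cubic} give
\[
\cK+\cT(2)\geq c_1L^{-6}\sum_Qn_Q(n_Q-1)(n_Q-2).
\]
The sum is the number of ordered triples that lie in a common tile. A triple counted by $\cT(r)$ has diameter at most $2r\leq L/2$. If $y$ is uniformly distributed, then in each of the three coordinate directions, independently, no grid plane separates the triple with probability at least $1/2$. Averaging over $y$ therefore yields
\[
\cK+\cT(2)\geq\frac{c_1}{8}(8r)^{-6}\,\cT(r).
\]
This is \eqref{eq:exclusion} for $\ell=2$, and Proposition~\ref{prop:exclusion} is proved.\qed

\appendix

\section{Range of validity: proof of the comments on Theorem \ref{th:quantum}}
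\label{app:range}

\noindent\textbf{The exponent $2$ is optimal.} Let $1\leq p<2$ and choose $3/2<s<\min(2,3/p)$. Then $V(x)=-|x|^{-s}\1(|x|\leq1)$ belongs to $L^p$. Take $W$ bounded and $\alpha=\beta>0$. Let $\varphi\in C_c^\infty(B(0,1/2))$ be normalised in $L^2$, and put $\Psi=\big(\mu^{3/2}\varphi(\mu\,\cdot\,)\big)^{\otimes N}$ with $\mu=N^{3\alpha}$. On the support of $\Psi$, all distances are at most $\mu^{-1}\leq N^{-\alpha}$. Hence, for $N\geq2$,
\[
N^{-1}\langle\Psi,H_N\Psi\rangle\leq C\mu^2-cN^{(3-s)\alpha}\mu^s+CN^{6\alpha}=2CN^{6\alpha}-cN^{(3+2s)\alpha},
\]
which tends to $-\infty$ because $s>3/2$.

\medskip
\noindent\textbf{Stability for $\beta<\alpha<3\beta/2$.} Suppose that Assumption~\ref{ass:quantum} holds, that $V_-\in L^3$ and that $\beta\leq1/2$. Apply \eqref{eq:uncertainty} with $w=(V_N)_-$, $r=R_0N^{-\beta}$ and $\eps=1/3$. Using the $L^2$ bound when $m_i\leq1$ and the $L^3$ bound when $m_i\geq2$, we see that the minimum in \eqref{eq:uncertainty} is at most
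\[
CN^{6\alpha-4}m_i+CN^{4\alpha-2}m_i(m_i-1).
\]
Now $6\alpha-4\leq9\beta-4\leq3\beta-1$, and \eqref{eq:triples} does not involve $\alpha$. Thus
\[
\cV_N\leq\tfrac13\cK+CN^{3\beta-1}\sum_im_i(3r)+CN^{4\alpha-6\beta}\cE_N.
\]
The middle term is at most $\frac13\cE_N+CN$, by \eqref{eq:well} with $\alpha$ replaced by $\beta$. The last term is at most $\frac13\cE_N$ for large $N$, since $4\alpha<6\beta$. So $H_N\geq-CN$ for large $N$. The finitely many remaining values of $N$ are covered by \eqref{eq:uncertainty} and $m_i\leq N$.

\end{document}
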